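\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\WW}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rm}{\mathcal R}
\newcommand{\Ti}{\mathcal T}
\newcommand{\eb}{\bar e}
\newcommand{\fb}{\bar f}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Dl}{\Delta}
\newcommand{\T}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title{Representations of Exchange Dynamical Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

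\begin{document}

\begin{abstract}
Let $G$ be a simple complex Lie group, and let $q$ be equal to $1$ or not a root of unity. We show that inverting the principal minors turns the exchange dynamical quantum group $F_q(G)$ into an algebra of difference operators with coefficients in $U_q(\g)$. We prove that these minors are invertible in every dynamical representation with finite dimensional weight spaces, and so describe all such representations. The equivalence with representations of $U_q(\g)$ expected by Etingof and Varchenko fails, the missing factor being exactly the category of difference modules. Every finite dimensional rational representation does come from $U_q(\g)$ after a meromorphic gauge transformation.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical quantum groups were attached by Felder \cite{F} to solutions of the quantum dynamical Yang-Baxter equation, and were interpreted as Hopf algebroids in \cite{EV1}. In \cite{EV2}, Etingof and Varchenko built such an object, $F_q(G)$, for every simple group $G$ out of the fusion of intertwining operators. The exchange matrices make each finite dimensional $U_q(\g)$-module $W$ with weights in the character lattice of $G$ into a rational dynamical representation $\F(W)$ of $F_q(G)$. By Theorem 45 of \cite{EV2}, $\F$ is a tensor functor, which is fully faithful for generic $q$. A remark after that theorem announces the plan to prove that every finite dimensional rational dynamical representation is obtained in this way.

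Several later papers are related to this question. Tarasov and Varchenko \cite{TV} developed a highest weight theory for the small elliptic quantum group of $sl_N$, and compared modules over its rational version with representations of $F_1(SL(N))$. The case of $SL(2)$ was studied by Koelink and Rosengren \cite{KR}, and Rosengren \cite{R} showed that this dynamical quantum group is almost self-dual. Etingof and Moura \cite{EM} proved full faithfulness for the affine analogue of $\F$. Kalmykov and Safronov \cite{KS} obtained $F_q(G)$ by Tannaka reconstruction, which concerns its comodules. We know of no description of the dynamical representations for a general $G$.

This paper gives such a description, for all $G$ and all $q$ for which $F_q(G)$ is defined, with rational or meromorphic coefficients. Our main result, Theorem \ref{main}, says that {\bf a dynamical representation with finite dimensional weight spaces is the same thing as a weight $U_q(\g)$-module in the category of difference modules, with finite dimensional weight spaces.} No highest weight assumption is made. Infinite multiplicities can be allowed when the weights are bounded from above, but not in general.

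In particular, a finite dimensional rational representation is a direct sum of representations $\F(W\T E)$, where $W$ is an irreducible $U_q(\g)$-module and $E$ is a difference module. It follows that the functor of \cite{EV2} is fully faithful for every $q$ and is never an equivalence. The simplest obstructions are one dimensional representations, of a kind familiar for elliptic quantum groups \cite{FV}. On the other hand, the announced statement becomes true if gauge transformations meromorphic on $\h^*$ are allowed (Theorem \ref{rational}).

The proof has two parts. First we identify the localization of $F_q(G)$ at its principal minors. It is a difference version of the algebra underlying Xu's quantum groupoid \cite{Xu}. This result is a dynamical analogue of the Gauss decomposition of the quantized function algebra (see \cite{DL}); for $SL(2)$ its injectivity part is close to the result of \cite{R}. Then we show that the principal minors act invertibly. In the presence of a highest weight this is short. In general we use the dynamical Weyl group \cite{EV3}, together with a dichotomy between injective and locally nilpotent operators modelled on Fernando's study of weight modules \cite{Fe}.

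The paper is arranged as follows.

Chapter 2 collects the facts about $F_q(G)$ that we need.

In Chapter 3 we compute the localization at the principal minors.

In Chapter 4 we study the other extremal minors.

In Chapter 5 we state and prove the main theorem.

In Chapter 6 we apply it to finite dimensional and to irreducible representations.

Chapter 7 is an appendix on meromorphic solutions of difference equations.

\section{Exchange matrices and the algebra $F_q(G)$}

\subsection{Notation}
Let $G$ be a connected simple complex Lie group with Lie algebra $\g$, Cartan subalgebra $\h$ and Weyl group $\WW$. Let $\al_i$ be the simple roots, $\om_i$ the fundamental weights, and $\rho=\sum\om_i$. Let $Q\subset X\subset P$ be the root lattice, the character lattice of the maximal torus of $G$, and the weight lattice. We write $X_+,P_+$ for the dominant weights and set $Q_+=\sum\Z_{\geq0}\al_i$. Short roots have square length $2$. We put $\la_i=(\la,\al_i^\vee)$, and $u\cdot\la=u(\la+\rho)-\rho$ for $u\in\WW$.

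Let $q^x=e^{\varepsilon x}$, where either $\varepsilon=0$ or $q$ is not a root of unity. Set $q_i=q^{(\al_i,\al_i)/2}$ and $[x]_i=(q_i^x-q_i^{-x})/(q_i-q_i^{-1})$. For $q=1$ this means $[x]_i=x$. Let $U=U_q(\g)$, with generators $e_i,f_i$, $K_i^{\pm1}=q_i^{\pm h_i}$ and coproduct
$$
e_i\mapsto e_i\T K_i+1\T e_i,\qquad f_i\mapsto f_i\T1+K_i^{-1}\T f_i .
$$
For $q=1$ we take $U=U(\g)$ and $K_i=1$. It is convenient to use $\eb_i=K_i^{-1}e_i$ and $\fb_i=f_iK_i$, which satisfy $[\eb_i,\fb_i]=[h_i]_i$. Let $U^+$ and $U^-$ be the subalgebras generated by the $\eb_i$ and by the $\fb_i$, and let $U^0$ be the Cartan part. Then $U=U^+\T U^-\T U^0$.

The group $T=\operatorname{Spec}U^0$ is written additively. It is $\h^*$ if $q=1$, and is a quotient of $\h^*$ with coordinates $q^{(\la,\al_i)}$ otherwise. The lattice $P$ embeds in $T$. The set $P_+$ and all subgroups of finite index in $P$ are Zariski dense in $T$. A {\it weight module} is a $U$-module of the form $\oplus_{\mu\in T}W[\mu]$.

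Let $\Oc_0(G,q)$ be the category of finite dimensional $U$-modules with weights in $X$. Its irreducible objects are the modules $V_\nu$, $\nu\in X_+$, with highest weight vectors $v_\nu$. We regard $V[\al]^*$ as a subspace of $V^*$.

The letter $\K$ denotes either the field $\C(T)$ ({\it the rational case}) or the field of meromorphic functions on $T$. We set $(\Ti_\nu f)(\la)=f(\la+\nu)$.

\subsection{Fusion and exchange matrices}
Let $\Pi$ act on $V[\al]\T W[\bt]$ by $q^{(\al,\bt)}$. The universal R-matrix satisfies
$$
\Rm^{21}=\Big(\sum_{\gm\in Q_+}\Theta_\gm\Big)\Pi,\qquad \Theta_\gm\in U^-[-\gm]\T U^+[\gm],
$$
with $\Theta_0=1$ and $\Theta_{\al_i}=(q_i-q_i^{-1})\fb_i\T\eb_i$. For $q=1$ we have $\Rm=1$.

Let $J_{W,V}(\la)$ be the fusion matrix of \cite{EV2}. We use the equation of \cite{ABRR}; see \cite[Chapter 9]{EV2} and \cite[Section 8, Appendix B]{ES}. Written in components, it says that for $v\in V[\bt]$
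\begin{equation}\label{J}
J_{W,V}(\la)(w\T v)=\sum_{\gm\in Q_+}J_\gm(\la-\bt)(w\T v),
\end{equation}
where the rational functions $J_\gm:T\to U^-[-\gm]\T U^+[\gm]$ are determined by $J_0=1$ and
\begin{equation}\label{abrr}
\begin{aligned}
(1-q^{2p_\gm})J_\gm&=\sum_{0\leq\gm'<\gm}\Theta_{\gm-\gm'}\,q^{2p_{\gm'}}J_{\gm'}&&(q\neq1),\\
-p_\gm J_\gm&=\sum_{\al>0}(e_{-\al}\T e_\al)J_{\gm-\al}&&(q=1).
\end{aligned}
\end{equation}
Here $p_\gm(\la)=(\la+\rho,\gm)-(\gm,\gm)/2$, and the $e_\al$ are root vectors with $(e_\al,e_{-\al})=1$.

\begin{lemma}\label{limit}
Let $\la(t)=t\rho$ if $q=1$, and let $q^{(\la(t),\al_i)}=t$ for all $i$ if $q\ne1$. Then $J_{W,V}(\la(t))\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Evaluate \eqref{abrr} at $\la(t)-\bt$ and use induction on $\gm$. For $q\neq1$ we find that $q^{2p_\gm}J_\gm$ stays bounded. For $q=1$ we find that $p_\gm J_\gm$ stays bounded. Hence $J_\gm\to0$ for $\gm\neq0$.
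\end{proof}

{\it The exchange matrix} is
\begin{equation}\label{gauss}
R_{V,W}(\la)=J_{V,W}^{-1}(\la)\,\Rm^{21}J^{21}_{W,V}(\la)=N_{V,W}(\la)\,\Pi\,J^{21}_{W,V}(\la),
\end{equation}
where $N_{V,W}=J_{V,W}^{-1}\sum\Theta_\gm$. The operator $N_{V,W}-1$ lowers weights in $V$ and raises them in $W$, and $J^{21}_{W,V}-1$ does the opposite. By \eqref{abrr}, $J_{\al_i}(\la)=-q_i^{-\la_i}[\la_i]_i^{-1}\fb_i\T\eb_i$. Therefore
\begin{equation}\label{first}
\begin{aligned}
N_{V,W}(\la)&=1+\sum_i\fb_i\T\eb_i\frac{q_i^{\la_i-h_i}}{[\la_i-h_i]_i}+\dots,\\
J^{21}_{W,V}(\la)&=1-\sum_i\eb_i\frac{q_i^{h_i-\la_i}}{[\la_i-h_i]_i}\T\fb_i+\dots,
\end{aligned}
\end{equation}
where the omitted terms change the weights by sums of at least two simple roots.

\subsection{The algebra $F_q(G)$}
Let $B=\K\T_\C\K$. We write its elements as functions $b(\la^1,\la^2)$. As a left $B$-module,
$$
F=F_q(G)=\bigoplus_{\nu\in X_+}B\T V_\nu^*\T V_\nu .
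$$
For $V\in\Oc_0(G,q)$, $\xi\in V^*$ and $v\in V$ we have {\it the matrix element} $L_V(\xi,v)\in F$. It equals $1\T\xi\T v$ when $V=V_\nu$, and $L_{V'}(\xi,\phi v)=L_V(\xi\phi,v)$ for any morphism $\phi:V\to V'$. These elements are the entries of the matrix $L^V$ of \cite{EV2}. We allow $\xi$ and $v$ to depend on $\la$ by the rule $L_V(f\xi,f'v)=f(\la^1)f'(\la^2)L_V(\xi,v)$ for $f,f'\in\K$.

If $\xi\in V[\al]^*$ and $v\in V[\bt]$, then $L_V(\xi,v)$ has {\it bidegree} $(\al,\bt)$. The multiplication of \cite[Section 4.1]{EV2} is given by
\begin{gather}
a\,b(\la^1,\la^2)=b(\la^1-\al,\la^2-\bt)\,a\qquad\text{for $a$ of bidegree $(\al,\bt)$},\label{shift}\\
L_V(\xi,v)L_W(\eta,w)=L_{W\T V}\big((\eta\T\xi)J_{W,V}^{-1},\;J_{W,V}(w\T v)\big),\label{prod}
\end{gather}
where $\xi,\eta,v,w$ in \eqref{prod} are constant. If $\tilde G$ is the simply connected cover of $G$, then $F_q(\tilde G)$ is graded by $P/X$, and $F_q(G)$ is its component of degree zero.

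\subsection{Dynamical representations}\label{dynrep}
{\it A dynamical representation} is an $F$-module $M=\oplus_{\mu\in T}M[\mu]$ such that $f(\la^1)=f(\la^2-\mu)$ on $M[\mu]$ for all $f\in\K$. Morphisms are homomorphisms of $F$-modules. We make $M$ a $\K$-vector space by $\la=\la^2$, and all dimensions are taken over $\K$. After a choice of bases in the spaces $M[\mu]$, this is the definition of \cite[Section 3.1]{EV2}.

An element of bidegree $(\al,\bt)$ maps $M[\mu]$ to $M[\mu+\bt-\al]$ and is semilinear with respect to $\Ti_\bt^{-1}$. The functions $p(\la^2-\la^1)$, $p\in\C[T]$, separate the weights. So subquotients of dynamical representations are again dynamical representations.

We use two results of \cite[Section 7.1]{EV2}, applied to $\tilde G$. Let $W,W'$ be finite dimensional $U$-modules with weights in $P$. First, the formulas
\begin{equation}\label{FW}
\la^1=\la-h,\qquad\la^2=\la,\qquad L^V=R_{V,W}(\la)\,\Ti^{-1}_{h^{(1)}}
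\end{equation}
define a dynamical representation $\F(W)$ on $W\T\K$. (The two variables are interchanged in the formula printed there; \eqref{FW} agrees with the general definition.) Second,
\begin{equation}\label{tensor}
J^{23}_{W,W'}(\la)\,R^{12}_{V,W}(\la-h^{(3)})\,R^{13}_{V,W'}(\la)=R_{V,W\T W'}(\la)\,J^{23}_{W,W'}(\la-h^{(1)}).
\end{equation}
Here $h^{(j)}$ is the weight in the $j$-th factor. The tensor product $M\bar\T M'$ of dynamical representations is the quotient of $M\T_\C M'$ by the relations $f(\la^2)m\T m'=m\T f(\la^1)m'$, with $L^V$ acting by $(L^V)^{12}(L^V)^{13}$. Thus \eqref{tensor} says that $J_{W,W'}$ is an isomorphism $\F(W)\bar\T\F(W')\to\F(W\T W')$.

\section{Localization at the principal minors}

\subsection{The algebra $\A$}
Embed $U^0=\C[T]$ in $B$ by $p\mapsto p(\la^2-\la^1)$, and set
$$
\A=\bigoplus_{\nu\in X}(B\T_{U^0}U)\,D_\nu .
$$
We make $\A$ an algebra containing $B$ and $U$ by the following rules, in which $g\in U$ has weight $\gm$:
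\begin{equation}\label{A}
\begin{gathered}
g\,b(\la^1,\la^2)=b(\la^1+\gm,\la^2)\,g,\qquad D_\nu\,b(\la^1,\la^2)=b(\la^1-\nu,\la^2-\nu)D_\nu,\\
D_\nu\,g=q^{(\nu,\gm)}g\,D_\nu,\qquad D_\nu D_{\nu'}=D_{\nu+\nu'},\qquad D_0=1.
\end{gathered}
\end{equation}
For $b\in U^0$ the first rule is the usual relation in $U$, so these rules are consistent. Give $g$ the bidegree $(-\gm,0)$ and $D_\nu$ the bidegree $(\nu,\nu)$. Then \eqref{shift} holds in $\A$. We write $a\doteq a'$ if $a=ba'$ for an invertible $b\in B$.

If $W$ has weights in $P$, then $\A$ acts on $W\T\K$, with $\la^1=\la-h$, $\la^2=\la$ and $D_\nu=q^{(\nu,h)}\Ti_\nu^{-1}$.

\begin{proposition}\label{pi}
There is a homomorphism of bigraded algebras $\pi:F\to\A$, identical on $B$, such that $a$ and $\pi(a)$ act in the same way in every representation \eqref{FW}.
\end{proposition}

\begin{proof}
Let $\xi\in V[\al]^*$, $v\in V[\bt]$. Compute the action of $L_V(\xi,v)$ from \eqref{J} and \eqref{gauss}, expanding $J^{-1}_{V,W}$ in a geometric series. All but finitely many terms vanish in the factor $V$. The coefficients coming from $J_{V,W}$ are functions of $\la-h=\la^1$, and those coming from $J_{W,V}$ are functions of $\la^2$. On $V[\bt+\gm]\T W$ the operator $\Pi$ acts in $W$ by $q^{(\gm,h)}q^{(\bt,h)}$. The first factor is in $U^0$, and the second combines with $\Ti_\bt^{-1}$ into $D_\bt$. We obtain an element of $\A$ of bidegree $(\al,\bt)$ which does not depend on $W$. This defines a $B$-linear map $\pi$.

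In the rational case, multiplicativity of $\pi$ follows once we know that the modules $W\T\K$ separate the elements of $\A$. Suppose $\sum a_\nu D_\nu$ kills all of them. Distinct shifts are linearly independent over $\K$, so each $a_\nu$ kills all of them. After multiplication by a nonzero regular function of $\la^1$, the element $a_\nu$ lies in $\K\T U$, where $\K$ consists of functions of $\la^2$. Finite dimensional modules with weights in $P$ separate the elements of $U$; see \cite[5.11]{Ja}, the case $q=1$ being classical. Hence $a_\nu=0$.

In the meromorphic case, $F$, $\A$ and $\pi$ are obtained from their rational versions by extension of $B$. Since $\pi$ preserves bidegrees, it stays multiplicative by \eqref{shift}.
\end{proof}

For $\nu\in X_+$ let $\xi_\nu\in V_\nu[\nu]^*$ be dual to $v_\nu$. {\it The principal minors} are the elements $\Dl_\nu=L_{V_\nu}(\xi_\nu,v_\nu)$.

\begin{lemma}\label{corner}
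We have $\pi(\Dl_\nu)=D_\nu$. Suppose $n=\nu_i>0$. Let $v'=\fb_iv_\nu$, let $\xi'\in V_\nu[\nu-\al_i]^*$ be dual to $v'$, and put $x=\la^1_i$, $y=\la^2_i$. Then
\begin{gather*}
\pi L_{V_\nu}(\xi',v_\nu)=\eb_i\frac{q_i^{x}}{[x]_i}D_\nu,\qquad
\pi L_{V_\nu}(\xi_\nu,v')=-\fb_i\frac{[n]_i\,q_i^{-x-2}}{[y-n+2]_i}D_{\nu-\al_i},\\
\pi L_{V_\nu}(\xi',v')=\Big(1-\frac{[n]_i\,\eb_i\fb_i}{[x+2]_i[y-n+2]_i}\Big)D_{\nu-\al_i}.
\end{gather*}
\end{lemma}

\begin{proof}
Only the terms displayed in \eqref{first} contribute to these matrix elements. Substitute them in \eqref{gauss}, and use $\eb_iv'=[n]_iv_\nu$, $q^{(\nu,h)}\fb_i=\fb_i\,q_i^{y-x-n}q^{(\nu-\al_i,h)}$ and $b(x)\fb_i=\fb_i\,b(x+2)$.
\end{proof}

\subsection{The ring of fractions}

\begin{thm}\label{loc}${}$
\begin{enumerate}
\item[I.] The homomorphism $\pi$ is injective.
\item[II.] The set $S=\{\Dl_\nu:\nu\in X_+\}$ is a left and right Ore set in $F$, and $\pi$ identifies $F[S^{-1}]$ with $\A$.
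\end{enumerate}
\end{thm}

\begin{proof}
I. The meromorphic ring $B$ is free over the rational one, so it is enough to treat the rational case. Let $a=\sum_kb_kL_{V^k}(\xi^k,v^k)$ be an element of $\ker\pi$ of bidegree $(\al,\bt)$. We may assume that the functionals $\phi_k(g)=\xi^k(gv^k)$ on $U$ are linearly independent over $\C$.

Fix a word $g=g_1\cdots g_n$ in the letters $\eb_i,\fb_i$. Let $W_1=\dots=W_n=V_\rho$, with lowest weight vector $w_-$. Choose weight vectors $w_j\in W_j$ and $\eta_j\in W_j^*$ as follows. If $g_j=\fb_i$, take $w_j=w_-$ and $\eta_j$ dual to $\eb_iw_-$. If $g_j=\eb_i$, take $w_j=\eb_iw_-$ and $\eta_j$ dual to $w_-$. In the first case the last factor of \eqref{gauss} fixes $v\T w_j$. In the second case the first factor fixes $1\T\eta_j$. In both cases \eqref{first} gives
$$
(1\T\eta_j)R_{V,W_j}(\la)(v\T w_j)=t_j(\la)\,g_jv,
$$
where $t_j\neq0$ depends on the weight of $v$ but not on $V$. Finally, let $W_0$ be an irreducible module with an arbitrary lowest weight $-\nu\in-P_+$, let $w_0$ be its lowest weight vector, and let $\eta_0$ be dual to $w_0$. The same formula then holds for $j=0$ with $g_0=1$.

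The element $a$ kills $\F(W_0)\bar\T\cdots\bar\T\F(W_n)\cong\F(W_0\T\cdots\T W_n)$. Its matrix element between $\eta_0\T\cdots\T\eta_n$ and $w_0\T\cdots\T w_n$ is a nonzero multiple of
$$
\sum_k\phi_k(g)\,b_k(\la+\nu-\mu,\la),
$$
where $\mu$ depends only on $g$. Since $P_+$ is Zariski dense, we get $\sum_k\phi_k(g)b_k=0$ in $B$. The words $g$ span $U$ as a right $U^0$-module, and all the $v^k$ have the same weight. So the $\phi_k$ are linearly independent as functions of $g$, and all $b_k$ vanish.

II. By I, $\Dl_\nu\Dl_{\nu'}=\Dl_{\nu+\nu'}$. Applying Lemma \ref{corner} to a regular $\nu\in X_+$, we see that $\eb_iD_\nu$ and $\fb_iD_{\nu-\al_i}$ lie in $\pi(F)$. By \eqref{A}, for any $a\in\A$ both $D_{\nu'}a$ and $aD_{\nu'}$ then lie in $\pi(F)$ when $\nu'$ is sufficiently dominant. Since the $D_\nu$ are invertible, $\A$ is a left and a right ring of fractions of $F$ with respect to $S$. This implies the Ore conditions.
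\end{proof}

From now on we regard $F$ as a subalgebra of $\A$.

\section{Extremal minors}

\subsection{The Weyl group symmetry}
Let $s$ be a simple reflection. The dynamical Weyl group \cite[Sections 3, 4]{EV3} provides generically invertible operators $A_V(\la):V[\gm]\to V[s\gm]$. They are rational on $T$, functorial in $V$, equal to $1$ for the trivial module, and satisfy
\begin{equation}\label{dwg}
A_{W\T V}(\la)J_{W,V}(\la)=J_{W,V}(s\cdot\la)\,A^{(2)}_V(\la)\,A^{(1)}_W(\la-h^{(2)}).
\end{equation}
Consider the two bijections of $F$ which send $b(\la^1,\la^2)L_V(\xi,v)$, for constant $\xi$ and $v$, to
$$
b(s\cdot\la^1,\la^2)L_V(\xi A_V,v)\qquad\text{and}\qquad b(\la^1,s\cdot\la^2)L_V(\xi,A_V^{-1}v).
$$
They are automorphisms. Indeed, they respect \eqref{shift}. By \eqref{shift}, \eqref{prod} and \eqref{dwg}, the first argument of the product $L_V(\xi A_V,v)L_W(\eta A_W,w)$ is
$$
(\eta\T\xi)A_V^{(2)}(\la)A_W^{(1)}(\la-h^{(2)})J^{-1}_{W,V}(\la)=(\eta\T\xi)J^{-1}_{W,V}(s\cdot\la)A_{W\T V}(\la).
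$$
So the first map respects \eqref{prod}. For the second map one inverts this identity of operators.

For each $u,u'\in\WW$ choose a composition $\theta_{u,u'}$ of these automorphisms such that
$$
\theta_{u,u'}(b)=b(u^{-1}\cdot\la^1,\;u'^{-1}\cdot\la^2),\qquad b\in B,
$$
with $\theta_{1,1}=1$. It preserves each summand $B\T V_\nu^*\T V_\nu$ and changes the bidegree $(\al,\bt)$ to $(u\al,u'\bt)$. Define {\it the extremal minors} by $\Dl_\nu^{u,u'}=\theta_{u,u'}(\Dl_\nu)$. They form an Ore set $S_{u,u'}=\theta_{u,u'}(S)$.

The part of $B\T V_\nu^*\T V_\nu$ of bidegree $(u\nu,u'\nu)$ is free of rank one over $B$, and $\Dl^{u,u'}_\nu$ generates it. Any two generators are related by $\doteq$. In particular,
\begin{equation}\label{compose}
\theta_{u,u'}(\Dl_\nu^{u_1,u_1'})\doteq\Dl_\nu^{uu_1,\,u'u_1'}.
\end{equation}

\begin{lemma}\label{near}
Let $X=P$, $s=s_i$, $n=\nu_i$, and put $z_k=[\la_i^1+2-k]_i[\la^2_i+1-k]_i-\eb_i\fb_i$. Then in $\A$
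$$
\Dl_\nu^{s,1}\doteq D_\nu\,\eb_i^{\,n},\qquad\Dl_\nu^{1,s}\doteq D_{s\nu}\,\fb_i^{\,n},\qquad\Dl_\nu^{s,s}\doteq D_{s\nu}\,z_n\cdots z_1 .
$$
\end{lemma}

\begin{proof}
Note that $D_\nu z_k=z_{k+\nu_i}D_\nu$. For $\nu=\om_i$ the statement follows from Lemma \ref{corner}. For $\nu=\om_j$, $j\neq i$, it holds because $s\nu=\nu$. The general case follows by multiplication.
\end{proof}

\subsection{Two left ideals}

\begin{lemma}\label{unit}
For each $\nu\in X_+$, the elements $L_{V_\nu}(\eta,v_\nu)$, $\eta\in V_\nu^*$, generate $F$ as a left ideal.
\end{lemma}

\begin{proof}
Take an irreducible module $V$ with a nondegenerate invariant pairing $\mathrm{ev}:V_\nu\T V\to\C$, and take $v\in V[-\nu]$ with $\mathrm{ev}(v_\nu\T v)=1$. Write $\mathrm{ev}\circ J_{V_\nu,V}(\la)=\sum_kt_k(\la)\,\eta^k\T\xi^k$. By \eqref{prod},
$$
\sum_kt_k(\la^1)L_V(\xi^k,v)L_{V_\nu}(\eta^k,v_\nu)=\mathrm{ev}\big(J_{V_\nu,V}(\la^2)(v_\nu\T v)\big).
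$$
The right hand side is a nonzero function of $\la^2$ by Lemma \ref{limit}.
\end{proof}

The next statement is a dynamical version of Joseph's covering of the quantum flag variety by translates of the big cell \cite{Jo}. The use of the R-matrix to single out extremal weights goes back to Soibelman \cite{So}.

\begin{proposition}\label{cover}
For all $\nu\in X_+$ and $u'\in\WW$ we have $F=\sum_{u\in\WW}F\Dl_\nu^{u,u'}$.
\end{proposition}

\begin{proof}
By \eqref{compose} we may assume $u'=1$. Put $V=V_\nu$ and $C_n=Uv_\nu^{\T n}\subset V^{\T n}$, so that $C_n\cong V_{n\nu}$. Fix a weight basis of $V^*$. Call a basis element {\it extremal} if it lies in some $V[u\nu]^*$. {\it A monomial} is a product $\xi^1\T\cdots\T\xi^n$ of basis elements.

We claim that for large $n$ the monomials with extremal $\xi^1$ span $C_n^*$.

If $q=1$, then $\oplus_nC_n^*$ is the homogeneous coordinate ring of the $G$-orbit of $\C v_\nu$ in $\mathbb P(V)$. By the Bruhat decomposition, the extremal coordinates have no common zero on this orbit. So the claim follows from the Nullstellensatz.

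Let $q\neq1$. Define {\it the size} of a monomial with $\xi^j\in V[\bt_j]^*$ to be $\sum_j(\bt_j,\rho)^2$. The braiding of two adjacent factors acts on $v_\nu^{\T n}$, hence on $C_n$, by the scalar $q^{(\nu,\nu)}$. Therefore, for adjacent factors $\xi\in V[\bt]^*$ and $\xi'\in V[\bt']^*$, we have on $C_n$
$$
q^{(\nu,\nu)}\,\xi\T\xi'=q^{(\bt,\bt')}\,\xi'\T\xi+\big(\text{terms in }V[\bt'-\gm]^*\T V[\bt+\gm]^*,\ \gm>0\big).
$$
If $(\bt,\rho)\geq(\bt',\rho)$, the terms in parentheses have larger size. So, modulo monomials of larger size, the factors of a monomial can be permuted at the cost of a nonzero scalar. If $\xi=\xi'$ is not extremal, then $(\bt,\bt)<(\nu,\nu)$. Since $q$ is not a root of unity, a monomial containing this $\xi$ twice vanishes modulo monomials of larger size. For $n>\dim V$ every monomial has an extremal factor or a repeated nonextremal one. The claim follows by descending induction on the size.

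Now put $\ell(\xi)=L_V(\xi,v_\nu)$. By \eqref{prod},
$$
\ell(\xi^n)\cdots\ell(\xi^1)=L_{V^{\T n}}\big((\xi^1\T\cdots\T\xi^n)(J^{(n)})^{-1},\;v_\nu^{\T n}\big),
$$
where $J^{(1)}=1$ and $J^{(n)}=J_{V,V^{\T(n-1)}}(1\T J^{(n-1)})$. By Lemma \ref{limit}, $J^{(n)}(\la(t))\to1$. Hence the first arguments on the right, for extremal $\xi^1$, span $\K\T C_n^*$ over $\K$. So $\sum_uF\Dl_\nu^{u,1}$ contains all the elements $L_{V_{n\nu}}(\eta,v_{n\nu})$, and Lemma \ref{unit} applies.
\end{proof}

\section{The representation theory of $F_q(G)$}

\subsection{Difference $U$-modules}
{\it A difference module} is a $\K$-vector space with an action $\nu\mapsto\sigma_\nu$ of the group $X$ by additive maps such that $\sigma_\nu f(\la)=f(\la-\nu)\sigma_\nu$. {\it A difference $U$-module} is a difference module which is also a weight $U$-module, the action of $U$ commuting with $\K$ and with all $\sigma_\nu$. An example is $W\T E$, where $W$ is a weight $U$-module and $E$ is a difference module.

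Extend the bicharacter $q^{(\nu,\mu)}$ from $X\times P$ to a bicharacter $\kappa(\nu,\mu)$ of the abstract groups $X$ and $T$. This is possible because $\Hom(X,\C^*)$ is divisible. For $q=1$ take $\kappa=1$. The choice plays no role for modules with weights in $P$.

A difference $U$-module $M$ becomes an $\A$-module if we set
\begin{equation}\label{functor}
b(\la^1,\la^2)=b(\la-\mu,\la),\qquad D_\nu=\kappa(\nu,\mu)\sigma_\nu\qquad\text{on }M[\mu].
\end{equation}
Restriction to $F$ gives a dynamical representation, which we denote $\F(M)$. If the weights of $M$ lie in $P$, then $L^V$ acts by $R_{V,M}(\la)\,\sigma_{h^{(1)}}$. We abbreviate $\F(W\T\K)$ to $\F(W)$, in agreement with \eqref{FW}.

Call a dynamical representation {\it nondegenerate} if all principal minors act in it bijectively. Say that its weights are {\it bounded from above} if they lie in a finite union of sets $\mu-Q_+$.

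\begin{thm}\label{main}${}$
\begin{enumerate}
\item[I.] The functor $\F$ is an equivalence from the category of difference $U$-modules to the category of nondegenerate dynamical representations of $F_q(G)$.
\item[II.] A dynamical representation whose weights are bounded from above is nondegenerate.
\item[III.] A dynamical representation with finite dimensional weight spaces is nondegenerate.
\item[IV.] For every $G$ and $q$ there exist degenerate dynamical representations.
\end{enumerate}
\end{thm}

The rest of this Chapter contains the proof.

\subsection{Proof of parts I and II}
By Theorem \ref{loc}, an $F$-module on which $S$ acts bijectively is the same as an $\A$-module, with the same morphisms. Let such a module $M$ be a dynamical representation. By \eqref{A}, $U$ acts $\K$-linearly, and $U^0$ acts on $M[\mu]$ by the character $\mu$. The operators $\sigma_\nu$ defined by \eqref{functor} make $M$ a difference module. They commute with $U$, since $\kappa(\nu,\mu+\gm)=q^{(\nu,\gm)}\kappa(\nu,\mu)$ for $\gm\in Q$. This construction is inverse to $\F$, which proves I.

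Recall that a module is {\it $S$-torsion} if each of its vectors is killed by an element of $S$. An $S$-torsion dynamical representation with weights bounded from above is zero. Indeed, let $m$ be a vector of maximal weight, with $\Dl_\nu m=0$. For $\eta\in V_\nu[\al]^*$, $\al\neq\nu$, the element $L_{V_\nu}(\eta,v_\nu)$ raises the weight, so it also kills $m$. Then $m=0$ by Lemma \ref{unit}.

For any dynamical representation $M$, the kernel and cokernel of $M\to\A\T_FM$ are $S$-torsion dynamical representations. Their weights are weights of $M$, because the $D_\nu$ preserve weights. Under the assumption of II both vanish, so $M$ is an $\A$-module. \qed

\subsection{Proof of part III}
We begin with two reductions. First, we may assume that $X=P$. Indeed, let $\tilde F=F_q(\tilde G)=\oplus_{c\in P/X}\tilde F_c$. For each $c$, Lemma \ref{unit} gives a finite sum $1=\sum a_ka_k'$ with bihomogeneous $a_k\in\tilde F_c$ and $a_k'\in\tilde F_{-c}$. Hence $\tilde F_c=\sum a_kF$. If $M$ has finite dimensional weight spaces, then $\tilde F\T_FM$ is therefore a dynamical representation of $\tilde F$ with finite dimensional weight spaces. As an $F$-module it has $M$ as a direct summand.

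Second, an injective semilinear operator which preserves finite dimensional weight spaces is bijective. We use this remark repeatedly. It shows that we only need the $S$-torsion submodule of $M$ to be zero. If this submodule is not zero, it has an irreducible subquotient. So it is enough to prove III for irreducible representations.

Thus let $X=P$, and let $M$ be irreducible with finite dimensional weight spaces. The $S_{u,u'}$-torsion vectors form a submodule. So for each pair $(u,u')$, either $M$ is $S_{u,u'}$-torsion or $S_{u,u'}$ acts injectively. Call the pair {\it good} if $S_{u,u'}$ acts bijectively. We have to show that $(1,1)$ is good.

\begin{lemma}\label{exists}
There exists a good pair.
\end{lemma}

\begin{proof}
Fix $u'$ and a nonzero $m\in M$. If $M$ were $S_{u,u'}$-torsion for all $u$, then for a sufficiently dominant $\nu$ all the $\Dl_\nu^{u,u'}$ would kill $m$. This contradicts Proposition \ref{cover}. So for each $u'$ there is $u$ such that $S_{u,u'}$ acts injectively.

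Since $\WW$ is finite, we can find a cycle $u_0,u_1,\dots,u_k=u_0$, $k\geq1$, such that each $S_{u_{j+1},u_j}$ acts injectively. The product $\Dl_\nu^{u_k,u_{k-1}}\cdots\Dl_\nu^{u_1,u_0}$ is injective and preserves weights, so it is bijective. Its leftmost factor is then surjective for every $\nu$, and $(u_k,u_{k-1})$ is good.
\end{proof}

If $(u,u')$ is good, the action of $F$ on $M$ through $\theta_{u,u'}$ extends to $\A$. We call this {\it the twisted action}. In it an element of bidegree $(\al,\bt)$ is semilinear and changes the weights of $M$ by $u'\bt-u\al$. An element $b\in B$ acts on $M[\mu]$ by the scalar
\begin{equation}\label{scalar}
b\big(u^{-1}\cdot(\la-\mu),\;u'^{-1}\cdot\la\big)\in\K .
\end{equation}
By \eqref{compose}, the minors attached to $(us_i,u')$, $(u,u's_i)$ and $(us_i,u's_i)$ act in $M$ as the three expressions of Lemma \ref{near} do in the twisted action, up to invertible factors from $B$.

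\begin{lemma}\label{diag}
If $(u,u')$ is good, then $(uu_1,u'u_1)$ is good for every $u_1\in\WW$.
\end{lemma}

\begin{proof}
It suffices to take $u_1=s_i$. We use the twisted action. The operators $\eb_i\fb_i$ and $z_k$ have bidegree $(0,0)$, so they act $\K$-linearly in each weight space.

Suppose that $M$ is $S_{us_i,u's_i}$-torsion. By Lemma \ref{near}, each vector is killed by some product $z_n\cdots z_1$. Fix a nonzero $m\in M[\mu]$ and apply this to $D_{-j\om_i}m$. We get $z_{j+n}\cdots z_{j+1}m=0$ for some $n$. Since $j$ is arbitrary, infinitely many of the $z_k$ are singular on $M[\mu]$.

On this space $z_k=c_k-\eb_i\fb_i$, where $c_k\in\K$ is the value \eqref{scalar} of $[\la^1_i+2-k]_i[\la_i^2+1-k]_i$. For $q=1$, $c_k$ is a monic quadratic polynomial in $k$. For $q\neq1$ it has the form $aq_i^{2k}+a'q_i^{-2k}+a''$ with $a,a'\neq0$. In both cases it takes each value at most twice. So $\eb_i\fb_i$ has infinitely many eigenvalues on a finite dimensional space, a contradiction.

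Hence $S_{us_i,u's_i}$ acts injectively. Each product $z_n\cdots z_1$ is then injective, hence bijective, and the pair is good by Lemma \ref{near}.
\end{proof}

\begin{lemma}\label{descent}
Let $(u,u')$ be good and let $\tau=uu'^{-1}\neq1$. Then there is a good pair whose ratio $\tau'$ satisfies $\rk(1-\tau')<\rk(1-\tau)$.
\end{lemma}

\begin{proof}
The pointwise stabilizer of $\ker(1-\tau)$ in $\WW$ is generated by reflections \cite[1.12]{H}. So there is a root $\bt$ orthogonal to $\ker(1-\tau)$, that is, $\bt\in\operatorname{Im}(1-\tau)$. In particular $\tau\bt\neq\bt$. The element $\tau'=\tau s_\bt$ fixes $\ker(1-\tau)$ pointwise. Since $\det\tau=(-1)^{\rk(1-\tau)}$, and likewise for $\tau'$, we have $\rk(1-\tau')<\rk(1-\tau)$.

By Lemma \ref{diag} we may assume that $u'\al_i=\bt$ for some $i$. Then $u\al_i=\tau\bt$, and both pairs $(us_i,u')$ and $(u,u's_i)$ have ratio $\tau'$. We show that one of them is good.

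Since $u\al_i\in\operatorname{Im}(u-u')$, there are $n>0$ and $\nu\in P$ with $n\,u\al_i=(u-u')\nu$. In the twisted action, $\eb_i$, $\fb_i$ and $D_\nu$ change weights by $u\al_i$, $-u\al_i$ and $(u'-u)\nu$. So $\eb_i^{\,n}D_\nu$ and $\fb_i^{\,n}D_{-\nu}$ preserve weights. Thus if $\eb_i$ is injective, it is bijective, and $(us_i,u')$ is good by Lemma \ref{near}. Likewise, if $\fb_i$ is injective, then $(u,u's_i)$ is good.

Suppose that neither is injective. Then $M$ is torsion for both $S_{us_i,u'}$ and $S_{u,u's_i}$. By Lemma \ref{near}, $\eb_i$ and $\fb_i$ are locally nilpotent. Choose a weight vector $m$ and $k\geq0$ with $\eb_im=0$, $\fb_i^{\,k}m\neq0$ and $\fb_i^{\,k+1}m=0$. Then
$$
0=\eb_i\fb_i^{\,k+1}m=[k+1]_i\,\fb_i^{\,k}\,[h_i-k]_i\,m .
$$
Here $h_i=\la^2_i-\la^1_i$. By \eqref{scalar}, $[h_i-k]_i$ acts on $m$ by the scalar $[(\la,u'\al_i^\vee-u\al_i^\vee)+c]_i$ for a constant $c$. This is a nonzero function of $\la$, because $u\al_i\neq u'\al_i$. So $\fb_i^{\,k}m=0$, a contradiction.
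\end{proof}

By Lemmas \ref{exists} and \ref{descent}, some pair $(u,u)$ is good. By Lemma \ref{diag}, so is $(1,1)$. Part III is proved. \qed

\subsection{Proof of part IV}
We construct the example for $\tilde G$ and restrict it to $F_q(G)$. Let $s=s_i$, and let $I\subset B$ be the kernel of the map $b\mapsto b(s\cdot\la,\la)$. Let $F_q(\tilde G)$ act on $M=\A/\A I$ through $\theta_{s,1}$. This is a dynamical representation, in which the class of an element of bidegree $(\al,\bt)$ has weight $\bt-s\al$. By the triangular decomposition, $M\cong U^+\T U^-\T\C[P]\T\K$ is a nonzero free $U^+$-module. If $\nu\in X_+$ and $\nu_i>0$, then by Lemma \ref{near} the image of $\Dl_\nu$ lies in $\eb_iM\neq M$. \qed

\section{Finite dimensional and irreducible representations}

\subsection{The tensor category}
Let $\mathrm{Diff}$ be the category of finite dimensional difference modules, with tensor product $\T_\K$.

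\begin{thm}\label{fd}${}$
\begin{enumerate}
\item[I.] Every finite dimensional dynamical representation is isomorphic to a finite sum $\oplus_W\F(W\T E_W)$, where $W$ runs over the irreducible finite dimensional $U$-modules and $E_W\in\mathrm{Diff}$. The space of morphisms between two such sums is $\oplus_W\Hom(E_W,E'_W)$.
\item[II.] The finite dimensional dynamical representations with weights in $X$ form a tensor category equivalent to $\Oc_0(G,q)\boxtimes\mathrm{Diff}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, the representation is $\F(M)$ for a difference $U$-module $M$ with finitely many weights. Over $\C$ the $U$-module $M$ is locally finite, hence completely reducible. Thus $M=\oplus_WW\T\Hom_U(W,M)$, which proves I.

So $\Oc_0(G,q)\boxtimes\mathrm{Diff}$ is the category of finite dimensional difference $U$-modules with weights in $X$, with tensor product $\T_\K$. For two such modules define a bijection
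$$
\iota:\F(M)\bar\T\F(M')\to M\T_\K M',\qquad\iota(m\T m')=\sigma_{\mu'}m\T m'\quad\text{for }m'\in M'[\mu'].
$$
It respects the relations defining $\bar\T$. It carries the action of $L^V$ to the operator
$$
R^{12}_{V,M}(\la-h^{(3)})\,R^{13}_{V,M'}(\la)\,\sigma_{h^{(1)}},
$$
where $\sigma$ acts diagonally. By \eqref{tensor}, $J_{M,M'}(\la)\,\iota$ is a functorial isomorphism $\F(M)\bar\T\F(M')\to\F(M\T_\K M')$. The two resulting maps on a triple product send $m\T m'\T m''$ to the images of $\sigma_{\mu'+\mu''}m\T\sigma_{\mu''}m'\T m''$ under
$$
J_{M\T M',M''}(\la)J_{M,M'}(\la-h^{(3)})\qquad\text{and}\qquad J_{M,M'\T M''}(\la)J_{M',M''}(\la).
$$
These operators are equal by the 2-cocycle condition \cite[Section 2.5]{EV2}.
\end{proof}

\subsection{Rational representations}

\begin{thm}\label{rational}
Let $\K=\C(T)$.
\begin{enumerate}
\item[I.] The functor $W\mapsto\F(W)$ is fully faithful on the category of all weight $U$-modules. A dynamical representation with finite dimensional weight spaces belongs to its essential image if and only if it is spanned over $\K$ by solutions of the equations $\Dl_\nu m=\kappa(\nu,h)m$, $\nu\in X_+$.
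\item[II.] The irreducible dynamical representations with finite dimensional weight spaces are exactly the representations $\F(W\T E)$, where $W$ is an irreducible weight $U$-module with finite dimensional weight spaces and $E\in\mathrm{Diff}$ is irreducible. The pair $(W,E)$ is unique up to isomorphism.
\item[III.] There are uncountably many nonisomorphic one dimensional dynamical representations of weight zero. So the category of finite dimensional dynamical representations is not equivalent to $\Oc_0(G,q)$.
\item[IV.] Every finite dimensional dynamical representation is transformed into some $\F(W)$ by a weight preserving, generically invertible matrix function meromorphic on $\h^*$. The finite dimensional $U$-module $W$ is unique up to isomorphism, and lies in $\Oc_0(G,q)$ if the weights lie in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $X$ is Zariski dense in $T$, we have $\K^X=\C$. It is a standard fact that the map $E^X\T_\C\K\to E$ is then injective for any difference module $E$. (A shortest relation with one coefficient equal to $1$ has invariant coefficients.) Also $(W\T\K)^X=W$. So I follows from Theorem \ref{main}.

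Applied to $\End_\K(E)$, the same fact shows that $\End(E)$ is finite dimensional over $\C$ for $E\in\mathrm{Diff}$. Hence $\End(E)=\C$ if $E$ is irreducible. In this case the difference $U$-submodules of $W\T E$ are the spaces $W'\T E$, where $W'\subset W$ is a submodule. Conversely, let $M$ be an irreducible difference $U$-module with finite dimensional weight spaces. Choose an irreducible difference submodule $E$ in one of them. The sum of all copies of $E$ in $M$ is $\Hom(E,M)\T E$. It is stable under $U$, so it equals $M$. This description also determines $E$ and $W=\Hom(E,M)$, which proves II.

For a character $\chi:X\to\C^*$, let $E_\chi=\K$ with $\sigma_\nu=\chi(\nu)\Ti_\nu^{-1}$. An isomorphism between $E_\chi$ and $E_{\chi'}$ is a nonzero rational function which is an eigenvector of all the $\Ti_\nu$. Its divisor is $X$-invariant, hence empty. So it is a constant if $q=1$, and a multiple of $q^{(\gm,\la)}$, $\gm\in Q$, otherwise. Thus each isomorphism class contains at most countably many $E_\chi$. This proves III.

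To prove IV, apply Proposition \ref{mero} below to the difference modules $E_W$ of Theorem \ref{fd}. We get a meromorphic isomorphism with a module $W\T\K$ which commutes with $U$ and with the $\sigma_\nu$. By \eqref{functor} it commutes with $F$. The module $W$ is determined by its weight multiplicities.
\end{proof}

{\bf Remark.} For $q=1$, the modules $W$ occurring in part II were classified by Mathieu \cite{M}.

\section{Appendix: Meromorphic solutions of difference equations}

In one variable the next statement is a special case of a theorem of Praagman \cite{P}. For $q$-difference systems in several variables see \cite{Sa}. We include a proof, by the usual method of descent to the quotient, in order to cover all our values of $q$, including those with $|q|=1$.

\begin{proposition}\label{mero}
Let $E$ be a finite dimensional difference module over $\C(T)$. After extension of scalars to the meromorphic functions on $\h^*$, it has a basis of $X$-invariant vectors.
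\end{proposition}

\begin{proof}
Fix a basis of $E$. For an irreducible hypersurface $Z\subset T$, {\it a lattice at $Z$} is the span of some basis of $E$ over the local ring of $Z$. The fixed basis gives {\it the standard lattice}. The operator $\sigma_\nu$ takes lattices at $Z$ to lattices at $Z+\nu$. For a given $\nu$, it takes the standard lattice to the standard one for all but finitely many $Z$.

Let $X_Z$ be the stabilizer of $Z$. The orbit $X/X_Z$ is infinite, by Zariski density. Make each orbit a Cayley graph by means of a fixed basis of $X$, and delete the edges along which the standard lattices do not correspond. Altogether only finitely many edges are deleted. Let $C$ be an infinite component of the remaining graph. It has a vertex whose standard lattice is preserved by a finite set of generators of $X_Z$. Translating this lattice, we obtain an $X$-invariant family of lattices on the whole orbit which is standard on $C$.

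In an orbit without deleted edges this family is standard everywhere. If $X/X_Z$ has rank at least $2$, its Cayley graph has one end, so we can take $C$ with finite complement. In both cases we pull the family back to the components of the preimages in $\h^*$.

There remain finitely many orbits of rank $1$. For such an orbit choose a linear form $l$ on $\h^*$ with $l(X)=\Z$ and $l(X_Z)=0$. The Zariski closure of $X_Z$ is the image of $\ker l$ in $T$, so $Z$ is a coset of this subgroup. The preimage of $Z$ consists of hyperplanes $l=c$, where $c$ runs over a closed discrete set $\Gamma\subset\C$. The preimage of the orbit consists of the distinct hyperplanes $l=c+n$, with $c\in\Gamma$ and $n\in\Z$. The two ends of the graph give two invariant families, one standard for $n<-n_0$ and the other for $n>n_0$. On the $X$-orbit $\{l=c+n\}_{n\in\Z}$ use the first family if $\operatorname{Re}c\geq0$, and the second if $\operatorname{Re}c<0$. Then only finitely many hyperplanes with nonstandard lattices meet a given compact set.

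We have now assigned lattices, in an $X$-invariant way, to all components of preimages of hypersurfaces, and the nonstandard ones form a locally finite collection. Consider the sheaf on $\h^*$ of meromorphic sections of $E$ which are regular along each such component in a basis of its lattice, and have no other poles. Near any point it is the analytification of the reflexive algebraic sheaf defined by finitely many nonstandard lattices. So it is coherent, of rank $\dim E$. It is $X$-equivariant, and descends to the Stein manifold $\h^*/X\cong(\C^*)^{\dim\h}$. By Cartan's Theorem A, the descended sheaf has $\dim E$ global sections which are independent at a generic point. They form the required basis.
\end{proof}

\end{document}
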